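\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{plain}
\newcommand{\F}{\mathsf F}

\title{Maintaining EF1 Allocations with Small Reordering Buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the size of the reordering buffer needed to allocate a stream of
$T$ indivisible goods irrevocably among $n$ agents with nonnegative additive
valuations, while the allocation stays envy-free up to one good (EF1). For
every fixed $n\ge2$, the answer is $\Theta(\sqrt T)$ if EF1 must hold after
every assignment, and $\Theta(T^{1/3})$ if several goods may be assigned at
once. The lower bounds apply to every positive multiplicative approximation
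of EF1. When goods may be assigned at once and each agent's positive values
lie within a factor $\rho$, a buffer of size $O(n^7+n^3\log\rho)$ suffices
for streams of any length. Amanatidis, Giaconi, Markakis, and Protopapas
obtained exact EF1 with a buffer linear in the number of distinct values,
which can be as large as $T$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

We consider the fair allocation of indivisible goods that arrive over time.
An allocation is \emph{envy-free} if every agent likes her own bundle at
least as much as any other. This is already impossible after one valuable
good has been handed out. The usual substitute is \emph{envy-freeness up to
one good} (EF1)~\cite{LMMS04,Budish11}, which tolerates any envy that
disappears when a single good is deleted from the envied bundle. For
additive valuations, letting the agents pick goods in round-robin order
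keeps the allocation EF1 after every pick.

Round robin needs all goods to be present from the start. If each good must
be assigned irrevocably when it arrives, EF1 cannot be maintained even for
two agents~\cite{HPPZ19}, and neither can any positive multiplicative
approximation of it~\cite{NPT26}. A \emph{reordering buffer} lies between
these two settings. It lets a limited number of goods wait before they are
assigned, as they would in the storeroom of a food bank. Assignments remain
irrevocable, and the goods assigned so far must form an EF1 allocation.

Amanatidis, Giaconi, Markakis, and Protopapas~\cite{AGMP26} introduced
buffers to online fair division. They showed that a buffer of size $O(nk)$
suffices when each of the $n$ agents uses at most $k$ distinct values. For
general additive valuations on $T$ goods, $k$ can equal $T$, and this bound
is then no better than storing the whole stream. To our knowledge, it was
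open whether a buffer depending only on $n$ guarantees exact EF1, and even
whether a buffer sublinear in $T$ does. We show that the first answer is no
and the second is yes, and we find the exact order of growth.

\subsection{Our results}

There are two natural conventions for when fairness is checked. A
\emph{sequential} algorithm must be EF1 after every single assignment. A
\emph{batched} algorithm may assign several goods after an arrival, and is
checked once they have all been assigned. The parameter $T$ or $\rho$ in the
statements below is known to the algorithm.

\begin{theorem}[Sequential assignments]
\label{thm:sequential}
For $n\ge2$ agents with nonnegative additive valuations and streams of at
most $T$ goods, there is a deterministic sequential EF1 algorithm with a
buffer of size $O(n^{9/2}\sqrt T)$. It performs polynomially many exact
arithmetic operations in $n$ and $T$.
\end{theorem}

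\begin{theorem}[Batched assignments]
\label{thm:batched}
For $n\ge2$ agents with nonnegative additive valuations, there are
deterministic batched EF1 algorithms with the following buffer sizes.
\begin{enumerate}
\item[(a)] $O(T^{1/3})$ for streams of at most $T$ goods, where the hidden
constant depends on $n$.
\item[(b)] $O(n^7+n^3\log\rho)$ for streams of any length, if any two
positive values of the same agent are within a factor $\rho\ge2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Lower bounds]
\label{thm:lower}
Let $n\ge2$ and $0<\alpha\le1$. Suppose a deterministic algorithm with buffer
size $b$ maintains $\alpha$-EF1 on every stream of $T$ goods. Then
\[
 b>\sqrt{2T}-n-2\ \text{ if it is sequential},\qquad
 b>(6T)^{1/3}-n-1\ \text{ if it is batched}.
\]
In the setting of Theorem~\ref{thm:batched}(b), every deterministic batched
EF1 algorithm has $b>(3\log\rho)^{1/3}-n-1$.
\end{theorem}

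Thus, for fixed $n$, the optimal buffer sizes are $\Theta(\sqrt T)$ and
$\Theta(T^{1/3})$.

\subsection{Closest work}

The results of Amanatidis et al.~\cite{AGMP26} cover mixtures of goods and
chores. They also give envy-freeness at most time steps, by allocating
envy-free matchings from the buffer. Their extension to general additive
valuations has a guarantee that depends on the ratio between an agent's
extreme values, and they prove impossibility results for small buffers and
for lookahead. We treat goods only. In that case we obtain exact EF1 with no
restriction on the values.

Our method comes from the algorithm of Dupr\'e la Tour and
Igarashi~\cite{DI26}, which finds an EF1 allocation with few value queries.
It reserves a \emph{core} of valuable goods and divides the others by a
\emph{sparse consensus allocation}, in which linear dependencies leave at
most $n(n-1)$ goods fractional. A doubling argument limits how often the
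core must grow. We use all three ingredients. Their last step exchanges
whole bundles along envy cycles, which is not possible when assignments are
irrevocable. Most of our work goes into replacing that step and into keeping
the intermediate allocations fair.

\subsection{Proof overview}

\paragraph{Oriented allocations.}
Call an allocation \emph{oriented} if no agent envies an agent of larger
index. An oriented EF1 allocation can absorb any set of further goods by
round robin in the reverse order. The sequential algorithm therefore assigns
goods in \emph{layers} of one good per agent, and stays oriented and EF1
after each layer.

\paragraph{Sparse consensus over layers.}
When the buffer is full, we sort it into layers by round robin. Within most
short windows of consecutive layers, every agent's best available value is
nearly constant. Such a window supports a lottery over layers that has no
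expected envy and very little envy in every outcome. We shift probabilities
along linear dependencies until at most $n(n-1)$ lotteries remain random.
The rounding error then does not grow with the number of windows.

\paragraph{Dominating the rounding error.}
Orientation is an exact inequality, so a small error is not enough. The
error caused by a window is bounded by a drop in value inside that window.
We turn the same drop into an advantage for an agent over all later agents,
by serving her from above the drop and them from below it.

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize]
\draw[fill=blue!15] (0,0) rectangle (3.2,0.7);
\node at (1.6,0.35) {$L_1,\ldots,L_{r_{q+1}}$};
\node at (1.6,-0.35) {core: kept};
\draw[fill=orange!25] (3.2,0) rectangle (6.8,0.7);
\node at (5,0.35) {$L_{r_{q+1}+1},\ldots,L_{r_q}$};
\node at (5,-0.35) {one becomes the shield};
\foreach \x in {6.8,8.8,12} {
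 \draw[fill=black!8] (\x,0) rectangle ++(2,0.7);
 \node at (\x+1,0.35) {window};}
\node at (11.4,0.35) {$\cdots$};
\node at (10.4,-0.35) {most contribute one layer};
\end{tikzpicture}
\caption{The round-robin layers of the buffer in phase $q$.}
\label{fig:phase}
\end{figure}

\paragraph{Spending the core.}
The remaining envy must be covered by a good that has actually been
assigned. Each phase therefore starts by assigning one layer from the bottom
of the core, called a \emph{shield} (Figure~\ref{fig:phase}). Deleting a good
of the latest shield removes all envy. For fixed $n$, a buffer of size $O(B)$
pays for $B$ shields, and each phase assigns $\Omega(B)$ goods. This handles
$B^2$ goods.

\paragraph{A second level.}
With batches, we can run the whole procedure in the reverse agent order
between two consecutive shields. This handles $B^3$ goods, provided the envy
of the inner runs does not accumulate. We choose each inner layer together
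with a few waiting goods that cancel its envy later.

\paragraph{The adversary.}
For the lower bounds, the adversary records the valuable goods as a word
that increases lexicographically with every arrival. Fairness and the buffer
size allow only few such words.

\subsection{Related work}

Benad\`e et al.~\cite{BKPP18} study the growth of envy when goods are
assigned on arrival. Elkind et al.~\cite{ELLNT25} require EF1 at every time
when the stream is known in advance. He et al.~\cite{HPPZ19} and Huang and
Teh~\cite{HT26} allow past assignments to be revised. Reordering buffers were
studied earlier in scheduling~\cite{RSW02}.

Rounding along linear dependencies goes back to B\'ar\'any and
Grinberg~\cite{BG81}, who applied it to sequences of vectors. Goldberg et
al.~\cite{GHIMS22} use it for consensus division. Our lotteries come from the
eating procedure of Bogomolnaia and Moulin~\cite{BM01}. The combination of
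two allocations built in opposite agent orders is an idea of He et
al.~\cite{HPPZ19}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Allocation}

The agents are $1,\ldots,n$, with $n\ge2$, and we put $d=n(n-1)$. Agent $i$
has a value $v_i(g)\ge0$ for each good $g$, and $v_i(S)=\sum_{g\in S}v_i(g)$.
An \emph{allocation} $X=(X_1,\ldots,X_n)$ is a tuple of disjoint sets of
goods, which need not contain all goods. It is a \emph{layer} if each agent
has exactly one good. For allocations of disjoint sets of goods, $X+Y$ gives
$X_i\cup Y_i$ to agent $i$.

The \emph{envy vector} $e(X)\in\mathbb R^d$ has coordinates
\[
 e_{ij}(X)=v_i(X_j)-v_i(X_i)\qquad(i\ne j),
\]
so $e(X+Y)=e(X)+e(Y)$. For $\eta\in\mathbb R^n$, we say that $X$ has
\emph{envy at most $\eta$} if $e_{ij}(X)\le\eta_i$ for all $i\ne j$. Vector
inequalities are coordinatewise, and $\log$ has base two.

\subsection{Fairness}

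An allocation $X$ is \emph{$\alpha$-EF1} if, for all $i\ne j$, some
$D\subseteq X_j$ with $|D|\le1$ satisfies
$v_i(X_i)\ge\alpha\,v_i(X_j\setminus D)$. The case $\alpha=1$ is EF1. The
allocation is \emph{oriented} if $e_{ij}(X)\le0$ whenever $i<j$. A sum of
oriented allocations is oriented.

\begin{lemma}[Serving a layer]
\label{lem:serve}
Let $L$ be a layer, and suppose $X$ and $X+L$ are oriented and EF1. If the
goods of $L$ are added to $X$ in the agent order $n,\ldots,1$, every
intermediate allocation is EF1.
\end{lemma}

\begin{proof}
Fix $i\ne j$. If both or neither have been served, their bundles are those of
$X+L$ or of $X$. If only $i$ has been served, her comparison with $j$ is at
least as favorable as in $X$. If only $j$ has been served, then $i<j$, so
deleting the new good of $j$ leaves no envy.
\end{proof}

\subsection{Buffer model}

In each \emph{round}, one good arrives and its $n$ values are revealed. The
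algorithm may then assign any unassigned goods that have arrived, and no
assignment can be changed. With \emph{buffer size} $b$, at most $b$ goods may
be waiting at the end of a round. After the last round, the algorithm learns
that the stream has ended and must assign all waiting goods.

A sequential algorithm assigns goods one at a time and must be EF1 after
each assignment. By queueing its decisions, it can be made to assign at most
one good per round with the same buffer size. A batched algorithm must be
EF1 at the end of each round and after the final assignment.

\subsection{Round robin}

In \emph{round robin} on a set $H$, agents $1,\ldots,n$ repeatedly take turns
to pick a most valuable remaining good, breaking ties by arrival time. We
simulate this process, and a pick is not by itself an assignment. Let $L_t$
be the layer picked in the $t$th complete pass, and let $a_i(t)$ be agent
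$i$'s value for her own good in $L_t$. Each $L_t$ is oriented. Moreover,
\begin{equation}
 v_i(g)\le a_i(t)\qquad\text{for every $g\in H$ outside }L_1,\ldots,L_t.
 \label{eq:rr}
\end{equation}
Hence $a_i$ is nonincreasing, and $e_{ij}(L_t)\le a_i(t-1)-a_i(t)$ for
$t\ge2$. The next lemma is a known property of picking
sequences~\cite{CSS21,HT26}.

\begin{lemma}[Monotonicity]
\label{lem:monotone}
Let $|H|\ge nt$. Deleting goods outside $L_1,\ldots,L_t$ does not change these
layers. Adding goods to $H$ does not decrease any $a_i(t)$.
\end{lemma}

\begin{proof}
A good that is not picked in the first $t$ passes has no effect on them. For
the second claim, run round robin on $H$ and on $H'\supseteq H$ side by side.
Suppose the remaining sets satisfy $R\subseteq R'$ and the next agent picks
$g'$ from $R'$. If $g'\in R$, she also picks $g'$ from $R$. Otherwise
$R\subseteq R'\setminus\{g'\}$. In both cases the inclusion persists, and her
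pick from $R'$ is at least as valuable as her pick from $R$.
\end{proof}

\begin{lemma}[Completion]
\label{lem:completion}
Let $X$ be oriented and EF1. If further goods are assigned by round robin in
the order $n,\ldots,1$, the allocation is EF1 after every pick.
\end{lemma}

\begin{proof}
Let $Y$ consist of the picks made so far. If $i>j$, agent $i$ has at least as
many picks as $j$, and she weakly prefers her $t$th pick to the $t$th pick of
$j$. Thus $e_{ij}(Y)\le0$, and the EF1 inequality for $X$ extends to $X+Y$.
If $i<j$, agent $j$ has at most one more pick than $i$, and $i$ weakly prefers
her $t$th pick to the $(t+1)$st pick of $j$. Deleting the first pick of $j$,
if there is one, removes her envy in $Y$, and she has none in $X$.
\end{proof}

\section{Algorithm and analysis}
\label{sec:sequential}

We first describe the rounding step and the windows that supply its input.
We then construct the shields and assemble the sequential algorithm.

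\subsection{Sparse consensus over lotteries}

A \emph{lottery} $P$ is a probability distribution on finitely many
allocations, called its \emph{outcomes}. Each outcome $X$ comes with a vector
$y(X)\in\mathbb R^d$ such that $y(X)\ge e(X)$. The \emph{mean} of $P$ is
$\mathbb E_P[y]$. The lottery has \emph{width} $w=w(P)\in\mathbb R^n$ if
$|y_{ij}(X)|\le w_i$ for every outcome $X$ and all $i\ne j$.

A list $\mathcal P$ of lotteries \emph{balances} an allocation $Y$ if $Y$ and
the lotteries use pairwise disjoint sets of goods and
\[
 e(Y)+\sum_{P\in\mathcal P}\mathbb E_P[y]\le0 .
\]
In that case
\begin{equation}
 e_{ij}(Y)\le\sum_{P\in\mathcal P}w_i(P)\qquad(i\ne j).
 \label{eq:balance}
\end{equation}
Appending a lottery of nonpositive mean on new goods preserves balance. The
following lemma is the share adjustment of~\cite{BG81,GHIMS22,DI26}, applied
to lotteries.

\begin{lemma}[Settling a lottery]
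\label{lem:settle}
Suppose $\mathcal P$ balances $Y$ and has more than $d$ lotteries. In
polynomial time, we can find $P\in\mathcal P$, an outcome $X$ of $P$, and new
probabilities for the other lotteries, such that $\mathcal P\setminus\{P\}$
balances $Y+X$.
\end{lemma}

\begin{proof}
Suppose every lottery $P$ has two outcomes $X_P,X'_P$ of positive
probability. The vectors $y(X_P)-y(X'_P)$ lie in $\mathbb R^d$, so they have a
nontrivial linear dependence with coefficients $z_P$. Moving probability
$\tau z_P$ from $X'_P$ to $X_P$ in every lottery preserves the sum of the
means. Increase $\tau$ from zero until one of these probabilities vanishes.
This reduces the total size of the supports. After repeating it, some $P$ is
concentrated on one outcome $X$. Its mean is $y(X)\ge e(X)$, so the other
lotteries balance $Y+X$.
\end{proof}

\subsection{Constructing lotteries and tilts}

A \emph{window} consists of the round-robin layers
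$L_{t+1},\ldots,L_{t+3n^2}$ for some $t\ge1$. Its \emph{upper}, \emph{middle},
and \emph{lower} parts are the goods in the first, second, and third groups of
$n^2$ layers. Its \emph{drop} $\Delta$ and \emph{width} $w$ are given by
\[
 \Delta_i=a_i(t)-a_i(t+3n^2),\qquad w_i=a_i(t+n^2)-a_i(t+2n^2).
\]
Thus $0\le w\le\Delta$.

\begin{lemma}[Windows]
\label{lem:window}
From the goods of a window, we can construct each of the following in
polynomial time, whichever agent order was used in round robin.
\begin{enumerate}
\item[(a)] A lottery of width $w$ and nonpositive mean whose outcomes are
layers.
\item[(b)] Disjoint oriented layers $Z^1,\ldots,Z^{n-1}$, each with envy at
most $\Delta$, such that $e_{kj}(Z^k)\le-w_k$ for all $j>k$.
\end{enumerate}
\end{lemma}

We call $Z^k$ the \emph{$k$-tilt} of the window.

\begin{proof}
For (a), let $\beta_i=a_i(t+2n^2)$ and $u_i(g)=\max\{v_i(g),\beta_i\}$.
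By~\eqref{eq:rr}, $u_i(g)\in[\beta_i,\beta_i+w_i]$ on the middle part. For one
unit of time, let every agent eat, at unit speed, a most valuable good of the
middle part that is not yet used up. Let $x_{ig}$ be the amount of $g$ eaten
by $i$.

Before time one, fewer than $n$ goods are used up. Agent $i$ has $n^2$ picks
of her own in the middle part, each worth at least $\beta_i$. She therefore
eats only goods with $u_i(g)=v_i(g)$. At each moment her good also maximizes
$u_i$ among the available goods. Integrating over time gives
\begin{equation}
 \sum_g x_{jg}u_i(g)\le\sum_g x_{ig}u_i(g)\qquad(i\ne j).
 \label{eq:eating}
\end{equation}

The matrix $x$ has row sums one and column sums at most one. By the
Birkhoff--von Neumann theorem, it is a convex combination of polynomially many
layers that use only pairs with $x_{ig}>0$, and such a decomposition can be
computed in polynomial time. For each of these layers, put
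$y_{ij}(X)=u_i(X_j)-u_i(X_i)$. Then $|y_{ij}(X)|\le w_i$. Since $u_i\ge v_i$
with equality on $X_i$, we have $y(X)\ge e(X)$. The mean is nonpositive
by~\eqref{eq:eating}.

For (b), build $Z^1,\ldots,Z^{n-1}$ in turn from unused goods. To build $Z^k$,
let agents $1,\ldots,k$ successively pick from the upper part, and agents
$k+1,\ldots,n$ successively pick from the lower part. Fewer than $n^2$ goods
are used in total, so an agent always finds one of her own round-robin picks
available. Her new good is thus worth at least $a_i(t+n^2)$ in the upper part,
and at least $a_i(t+3n^2)$ in either part. Every good of the window is worth
at most $a_i(t)$, so the envy is at most $\Delta$.

If $i<j$ pick from the same part, then $i$ picks first and does not envy $j$.
If $i\le k<j$, the good of $j$ is worth at most $a_i(t+2n^2)$ to $i$, and so
$e_{ij}(Z^k)\le-w_i$.
\end{proof}

\subsection{Drawing shields from the core}

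Fix integers $B\ge1$ and $s\ge3n+1$, and put
\[
 r_q=(B+1-q)s+1\qquad(1\le q\le B+1).
\]
We keep a \emph{pool} of waiting goods. For $q\le B$, the $q$th shield is
drawn from a pool of at least $nr_q$ goods, as follows.

Run round robin on the pool and record the \emph{level}
$\lambda^q_i=a_i(r_q)$. The \emph{candidates} are the $s$ layers $L_t$ with
$r_{q+1}<t\le r_q$. A candidate is \emph{gentle} if
\[
 a_i(t-1)-a_i(t)\le\tfrac14\bigl(a_i(r_{q+1})-a_i(r_q)\bigr)
 \qquad\text{for every }i.
\]
The left sides sum over the candidates to $a_i(r_{q+1})-a_i(r_q)$, so each
agent rules out at most three. We remove a gentle candidate $S^q$ from the
pool and assign it. This \emph{shield} is oriented, and each agent $i$ values
her good in it at least $\lambda_i^q$.

From then until the next shield is drawn, the \emph{core} is the set of goods
in the first $r_{q+1}$ layers of the current pool. Our algorithms may add
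goods to the pool, but they never remove a good while it is in the core.

\begin{lemma}[Shields]
\label{lem:shields}
The levels satisfy $\lambda^1\le\lambda^2\le\cdots$, and
$S^1+\cdots+S^{q-1}$ has envy at most $\lambda^q/4$. If $Y$ has envy at most
$\lambda^q/2$, then $S^1+\cdots+S^q+Y$ is EF1.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:monotone}, $a_i(r_{p+1})$ does not decrease between the
$p$th and $(p+1)$st draws. At the $p$th draw we therefore have
$\lambda_i^p\le a_i(r_{p+1})\le\lambda_i^{p+1}$. Since $S^p$ is gentle,
\[
 e_{ij}(S^p)\le(\lambda_i^{p+1}-\lambda_i^p)/4 .
\]
Summing over $p<q$ gives the bound on the earlier shields. Once the good of
$j$ in $S^q$ is deleted, this shield contributes at most $-\lambda_i^q$ to the
envy of $i$. The other shields and $Y$ contribute at most $3\lambda_i^q/4$.
\end{proof}

\subsection{Proof of the sequential bound}

\begin{algorithm}
\label{alg:sequential}
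Set $B=\lceil\sqrt{T/n^5}\rceil$ and $s=3n+1$. Arriving goods join the pool.
Whenever it holds at least $nr_1+24n^7B$ goods, run the next \emph{phase},
numbered $q=1,2,\ldots$:
\begin{enumerate}
\item Run round robin on the pool and draw the $q$th shield.
\item Divide the $24n^6B$ layers following $L_{r_q}$ into $8n^4B$ consecutive
windows. Call a window \emph{flat} if $\Delta\le\lambda^q/(4n^3B)$.
\item For $k=1,\ldots,n-1$, set aside the $d$ flat windows of largest $w_k$
among those not yet set aside, and assign their $k$-tilts.
\item Add the lotteries of the other flat windows, one at a time, to an
initially empty list. Whenever the list has $d+1$ lotteries, settle one by
Lemma~\ref{lem:settle} and assign the resulting layer.
\end{enumerate}
Serve every assigned layer in the order $n,\ldots,1$. All unassigned goods
stay in the pool. When the stream ends, assign them as in
Lemma~\ref{lem:completion}.
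\end{algorithm}

\begin{lemma}[One phase]
\label{lem:phase}
At least $4n^4B$ windows are flat. After each layer of Steps~3 and~4, the
layers assigned in these two steps form an oriented allocation with envy at
most $\lambda^q/(4B)$.
\end{lemma}

\begin{proof}
The drops of agent $i$ over all windows sum to at most
$a_i(r_q)=\lambda_i^q$. Fewer than $4n^3B$ of them exceed
$\lambda_i^q/(4n^3B)$. Summing over the agents proves the first claim.

Every tilt is oriented, so orientation holds throughout Step~3. Let $\omega_i$
be the largest $w_i$ among the windows of Step~4, and let $i<j$. Each of the
$d$ assigned $i$-tilts contributes at most $-\omega_i$ to $e_{ij}$. The layers
assigned in Step~4 are balanced by the current list, which has $d$ lotteries
after each settlement. By~\eqref{eq:balance}, these layers contribute at most
$d\omega_i$ in total. Orientation therefore also holds throughout Step~4.

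For any $i\ne j$, the $(n-1)d$ tilts and the $d$ terms
of~\eqref{eq:balance} each contribute at most $\lambda_i^q/(4n^3B)$. Since
$nd\le n^3$, their sum is at most $\lambda_i^q/(4B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sequential}]
All but at most $d$ flat windows contribute a layer, so a phase assigns more
than $n^5B$ goods. As $n^5B^2\ge T$, there are fewer than $B$ phases, and all
shields are defined. No core good is assigned.

Consider the allocation after any complete layer of phase $q$. It consists of
$S^1,\ldots,S^q$ and the layers of Steps~3 and~4 assigned so far. By
Lemma~\ref{lem:phase}, the latter form an oriented allocation with envy at
most
\[
 \sum_{p\le q}\frac{\lambda^p}{4B}\le\frac{\lambda^q}{4}.
\]
The whole allocation is thus oriented, and it is EF1 by
Lemma~\ref{lem:shields}. Lemma~\ref{lem:serve} covers the assignments inside
each layer, and Lemma~\ref{lem:completion} covers the end of the stream.

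At most $nr_1+24n^7B=O(n^7B)$ goods wait. This is $O(n^{9/2}\sqrt T)$ when
$T\ge n^5$. When $T<n^5$, at most $T\le n^{5/2}\sqrt T$ goods wait. Each phase
uses one run of round robin and polynomially many applications of
Lemmas~\ref{lem:settle} and~\ref{lem:window}, so the running time is
polynomial.
\end{proof}

\section{Batched assignments}
\label{sec:batched}

A batched algorithm can postpone orientation until the stream ends. For this
purpose, we store with each unsettled lottery a way to restore it. A
\emph{packet of size $\eta$} is a lottery of width $w\le\eta$ together with an
allocation $Z$, called its \emph{fallback}, which has envy at most $\eta$ and
satisfies $e_{ij}(Z)\le-w_i$ for all $i<j$. Distinct packets use disjoint sets
of waiting goods. By Lemma~\ref{lem:window}, a window gives a packet of size
$n\Delta$ with fallback $Z^1+\cdots+Z^{n-1}$.

\begin{lemma}[Fallbacks]
\label{lem:fallbacks}
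If at most $d$ packets of size $\eta$ balance $Y$, then $Y$ has envy at most
$d\eta$. Adding all their fallbacks to $Y$ gives an oriented allocation with
envy at most $2d\eta$.
\end{lemma}

\begin{proof}
Apply~\eqref{eq:balance}. The fallback of $P$ contributes at most $-w_i(P)$
when $i<j$, and at most $\eta_i$ otherwise.
\end{proof}

\subsection{Bounded value ratios}

When $\rho$ is bounded, we draw a shield only after some agent's level has
doubled.

\begin{proof}[Proof of Theorem~\ref{thm:batched}(b)]
Set $B=1+n(1+\lfloor\log\rho\rfloor)$ and $s=3n+1$. Arriving goods join the
pool. We also keep at most $d$ packets that balance the allocation $Y$ of all
assigned goods outside the shields. While the pool has at least $nr_1+24n^7$
goods, run round robin on it, let $q$ be the number of shields drawn so far,
and do the following.

If $q=0$, or if $a_i(r_{q+1})>2\lambda_i^q$ for some $i$, draw the next
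shield. Otherwise, consider $8n^4$ consecutive windows following
$L_{r_{q+1}}$. The drops of agent $i$ sum to at most $2\lambda_i^q$, so fewer
than $8n^3$ of them exceed $\lambda_i^q/(4n^3)$. Some window therefore has
$\Delta\le\lambda^q/(4n^3)$. Move its goods into a new packet. If there are
now $d+1$ packets, settle one, assign its outcome, and return its other goods
to the pool. Every iteration assigns goods or increases the number of
packets, so the loop terminates.

Each shield after the first more than doubles some agent's level. A level is
the value of a good and never decreases. It can leave zero once and then
double at most $\lfloor\log\rho\rfloor$ times. Hence no more than $B$ shields
are requested.

All packets have size $\lambda^q/(4n^2)$. By Lemma~\ref{lem:fallbacks}, $Y$
has envy at most $\lambda^q/4$, so the allocation is EF1 by
Lemma~\ref{lem:shields}. When the stream ends, assign all fallbacks. The same
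two lemmas show that the result is oriented and EF1, and
Lemma~\ref{lem:completion} assigns the rest. At the end of a round, at most
$nr_1+24n^7+3n^3d=O(n^7+n^3\log\rho)$ goods wait.
\end{proof}

\subsection{Compensating a layer}

Shields and tilts are not drawn from lotteries, so rounding does not cancel
their envy. The next lemma corrects this when many layers are available to
choose from.

\begin{lemma}[Compensation]
\label{lem:compensation}
There is an integer $c=n^{O(n^2)}$ with the following property. Suppose we are
given $c$ disjoint layers whose goods are each worth at most $\theta_i$ to
agent $i$, for all $i$. Then we can select one layer $L$, and form from the
goods of the others an allocation $E$ and a packet of size $\theta/(4d)$ that
balances $L+E$.
\end{lemma}

\begin{proof}
Put $N=n^4$, $h=Nd$, and $\kappa=1/(4dnN)$.

\paragraph{Nearly equal bundles.}
Divide each range $[0,\theta_i]$ into $n/\kappa$ equal intervals. The
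\emph{type} of a layer records, for all $i$ and $j$, an interval containing
the value to $i$ of the good of $j$. Take $c=n(2nh+N)(n/\kappa)^{n^2}$. Then
we can form $2nh+N$ disjoint \emph{groups} of $n$ layers, all of the same
type.

In each group, number the layers $0,\ldots,n-1$. Let the bundle $C_j$ contain,
for each $\ell$, the good of agent $j+\ell$ in layer $\ell$, with agent
indices modulo $n$. The allocation $(C_1,\ldots,C_n)$ extends layer $0$. Every
bundle has one good in each of the $n$ positions. Thus any two bundles, from
any groups, differ in value by at most $\kappa\theta_i$ for agent $i$.

For each agent, mark her $h$ most valuable and $h$ least valuable bundles.
Choose $N$ groups with no marked bundle, and call them \emph{central}. Let
$\gamma_i\le\kappa\theta_i$ be the difference between the largest and smallest
values of a central bundle to agent $i$.

\paragraph{The lottery.}
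Let $z^1,\ldots,z^N$ be the envy vectors of the allocations
$(C_1,\ldots,C_n)$ of the central groups. Let $\Pi$ be the orthogonal
projection of $\mathbb R^N$ onto the space of linear dependencies among these
vectors. Its trace is at least $N-d$, so after renumbering
$\Pi_{11}\ge1-d/N$. The first column of $\Pi$ is a dependence with squared
norm $\Pi_{11}$. Setting $\xi_p=-\Pi_{p1}/\Pi_{11}$ gives
\[
 z^1=\sum_{p\ge2}\xi_pz^p,\qquad
 \xi_p^2\le\frac{1-\Pi_{11}}{\Pi_{11}}\le\frac d{N-d}\le\frac1{n^2}.
\]
Let $L$ be layer $0$ of central group $1$, and let $L+E$ be the allocation
$(C_1,\ldots,C_n)$ of that group.

In a central group $p\ge2$, a uniformly random cyclic shift of the bundles
among the agents has expected envy vector zero. Multiply this distribution by
$1+\xi_p$, and subtract $\xi_p$ from the probability of the identity shift.
Since $|\xi_p|\le1/n$, the result is a probability distribution. Its expected
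envy vector is $-\xi_pz^p$. The product of these distributions, with $y=e$, is
a lottery of mean $-z^1$ and width $w=N\gamma\le\theta/(4d)$. It balances
$L+E$.

\paragraph{The fallback.}
We use the bundles of the noncentral groups. For each $k<n$, repeat the
following $N$ times. Agents $1,\ldots,k$ successively take a most valuable
unused bundle. Agent $k$ then names the $n-k$ unused bundles that she values
least, and agents $k+1,\ldots,n$ successively take a most valuable one among
them.

Each repetition gives an oriented allocation with envy at most
$\kappa\theta$. Only $h$ bundles are used in total. Whenever agent $k$ takes
or names a bundle, one of her $h$ most valuable and one of her $h$ least
valuable bundles are therefore still available. It follows that
$e_{kj}\le-\gamma_k$ for all $j>k$ in each repetition for $k$. The sum $Z$ of
all repetitions satisfies $e_{ij}(Z)\le-N\gamma_i=-w_i$ for $i<j$, and has envy
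at most $nN\kappa\theta=\theta/(4d)$.
\end{proof}

\subsection{Proof of the batched bound}

\begin{algorithm}
\label{alg:batched}
Set $B=c+\lceil T^{1/3}\rceil$, and keep two pools.

Arriving goods join the \emph{outer pool}, which uses the order $1,\ldots,n$
and $s=3n+1$. Let $q$ be the number of shields drawn from it, and let
$\lambda$ be the level of the latest one, with $\lambda=0$ if $q=0$. Once this
pool has $nr_{q+1}$ goods, it keeps only its first $r_{q+1}$ layers and passes
all other goods to the \emph{inner pool}. Write $\theta_i=a_i(r_{q+1})$ for
the current outer pool.

The inner pool uses the reverse order $n,\ldots,1$ and $s=c+4n$. As long as it
reaches the threshold of Algorithm~\ref{alg:sequential} for these parameters,
run a phase of that algorithm in the reverse order, with three changes.
\begin{enumerate}
\item In Step~1, exclude every candidate $L_t$ with
$a_i(t)<\lambda_i/2<a_i(t-1)$ for some $i$. Apply
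Lemma~\ref{lem:compensation} to $c$ remaining gentle candidates, and use the
selected layer as the shield.
\item In Step~3, set aside $cd$ windows for each $k$. Divide their $k$-tilts
into $d$ sets of size $c$, apply Lemma~\ref{lem:compensation} to each set, and
assign the $d$ selected layers.
\item Keep the lotteries left after Step~4 as packets, with their current
probabilities.
\end{enumerate}
All fallbacks are built for the original order $1,\ldots,n$. The goods of the
new packets and of the allocations $E$ leave the inner pool and wait
separately.

An \emph{epoch} consists of $B$ phases, after which we \emph{close} it. To do
so, draw the next outer shield, assign all waiting allocations $E$, and settle
packets until at most $d$ remain, assigning their outcomes. Return the unused
goods of settled packets to the inner pool, and restart the numbering of its
shields.

When the stream ends, close the current epoch and assign all fallbacks, unless
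no good has been assigned yet. Then apply Lemma~\ref{lem:completion}.
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:batched}(a)]
We check the size of the buffer, then the envy at the close of an epoch, and
finally fairness during an epoch.

\paragraph{Counting goods.}
In the first change, each agent excludes at most one candidate, since $a_i$ is
nonincreasing. At most $3n$ candidates are not gentle, so $c$ remain. No core
good of either pool is removed. Since $B\ge c$, Step~4 assigns at least
$4n^4B-(n-1)cd-d\ge B$ layers. A full epoch thus assigns at least $B^2$ goods.
As $B^3>T$, there are fewer than $B$ full epochs, and at most $B$ outer shields
are drawn.

For fixed $n$, each pool holds $O(B)$ goods at the end of a round. A phase
withdraws $O(1)$ goods for packets and allocations $E$, and only $d$ packets
survive a closing. Hence $O(B)=O(T^{1/3})$ goods wait.

\paragraph{Closing an epoch.}
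By Lemma~\ref{lem:monotone}, $\theta$ never decreases. By~\eqref{eq:rr}, every
good that enters the inner pool is worth at most $\theta_i$ to agent $i$.
Lemma~\ref{lem:compensation} therefore applies, and its packets have size
$\theta/(4d)$. So do the packets from Step~4, because their windows satisfy
$n\Delta\le\theta/(4n^2B)$.

Let $Y$ consist of the goods assigned up to the latest closing, except for the
outer shields. Let $I$ consist of the goods assigned since then. The packets
always balance the sum of $Y$, $I$, and the waiting allocations $E$. Indeed,
each inner shield or tilt $L$ is added with a packet that balances $L+E$, the
layers of Step~4 are added with the lotteries that balance them, and settling
preserves balance.

At a closing, the new outer level $\lambda$ equals the value of $\theta$ just
before the draw. The new $Y$ is thus balanced by at most $d$ packets of size
$\lambda/(4d)$. By Lemma~\ref{lem:fallbacks},
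\begin{equation}
 Y\text{ has envy at most }\lambda/4.
 \label{eq:closed}
\end{equation}
Lemma~\ref{lem:shields} shows that the allocation is EF1 at this point. After
the last closing, adding the fallbacks makes $Y$ oriented with envy at most
$\lambda/2$. The whole allocation is then oriented and EF1, as
Lemma~\ref{lem:completion} requires.

\paragraph{During an epoch.}
Consider the allocation after an inner phase. It consists of the outer
shields, $Y$, and $I$. Let $S$ be the latest inner shield and $\mu$ its level.
The proof of Lemma~\ref{lem:phase} still applies in the reverse order: for
each $k$ we assign $d$ tilts, from flat windows at least as wide for that
agent as all windows of Step~4. Together with Lemma~\ref{lem:shields}, this
gives two facts. First, $e_{ij}(I)\le0$ for $i>j$. Second, the part of $I$
outside $S$ has envy at most $\mu/4+\mu/4=\mu/2$.

Let $i>j$. If $q=0$, the allocation is $I$ and there is no envy. Otherwise
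$e_{ij}(Y+I)\le\lambda_i/4$ by~\eqref{eq:closed}. As in
Lemma~\ref{lem:shields}, deleting the good of $j$ in the latest outer shield
removes the envy.

Let $i<j$, so that every outer shield contributes at most zero to $e_{ij}$.
Write $S=L_t$ in the inner round robin from which it was drawn, and let
$\sigma=a_i(t)\ge\mu_i$. If $\sigma\ge\lambda_i/2$, delete the good of $j$ in
$S$. The remaining envy is at most
\[
 \lambda_i/4+\mu_i/2-\sigma\le\lambda_i/4-\sigma/2\le0 .
\]
If $\sigma<\lambda_i/2$, then $q\ge1$, and $a_i(t-1)\le\lambda_i/2$ because $S$
was not excluded. Hence
$e_{ij}(I)\le\mu_i/2+\lambda_i/2-\sigma\le\lambda_i/2$. Deleting the good of
$j$ in the latest outer shield leaves envy at most
$\lambda_i/4+\lambda_i/2-\lambda_i\le0$. The allocation is therefore EF1 at
the end of every round.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Fix an algorithm as in Theorem~\ref{thm:lower}, and put $K=b+n-2$ and
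$Q=2/\alpha$. Agents $3,\ldots,n$ value every good at zero. For
$i\in\{1,2\}$, write $\bar\imath=3-i$.

\paragraph{Values.}
Let $\mathcal W$ be the set of words over $\{\F,1,2\}$ with at most $K$ letters
$\F$, at most one letter $1$, and at most one letter $2$. Each good will have a
\emph{label} $x\in\mathcal W$ and a \emph{key} $x{*}$, obtained by appending a
new letter $*$. Agent $i\in\{1,2\}$ ranks all possible keys lexicographically,
using the order
\[
 \F<\bar\imath<{*}<i .
\]
She values a good at $Q^p$ if its key is the $p$th smallest.

\paragraph{The adversary.}
The adversary keeps a list of goods, initially empty, and a word $u$ with one
letter for each listed good. A new good receives the current word $u$ as its
label, and is appended to the list with the letter $\F$. Whenever fairness is
checked, the adversary performs an \emph{update}. If agents $1$ and $2$ have
received any listed goods with letter $\F$, it takes the earliest such good,
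changes its letter to the index of its owner, and deletes the rest of the list
after it.

The \emph{shape} of a word is obtained by replacing both digits with one letter
larger than $\F$. Order shapes lexicographically, with a proper prefix
preceding its extensions. Every change to $u$ strictly increases its shape. In
particular, all labels are distinct. We verify below that they belong to
$\mathcal W$.

\begin{lemma}[Listed goods]
\label{lem:listed}
After every arrival and every update, agent $i\in\{1,2\}$ ranks each listed
good that she does not own above every good that she owns.
\end{lemma}

\begin{proof}
Let $g$ be listed in position $p$, with $u_p\in\{\F,\bar\imath\}$. Its key is
$u_1\cdots u_{p-1}{*}$, since a change to an earlier letter would have deleted
it. Let $g'$ be owned by $i$.

Suppose $g'$ is listed in position $t$, so that $u_t=i$. If $t<p$, the keys
first differ in position $t$, where $g$ has $i$ and $g'$ has $*$. If $t>p$,
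they first differ in position $p$, where $g$ has $*$ and $g'$ has $u_p$. In
both cases $g$ ranks higher.

Suppose $g'$ has been deleted, and let $x$ be its label. There is a position
$t$ such that $x$ and $u$ agree before $t$, $x_t=\F$, and $u_t$ is a digit.
This holds when $g'$ is deleted, and a later change to an earlier letter only
moves $t$ to that letter. If $p\le t$, the keys first differ in position $p$,
where $g$ has $*$ and $g'$ has $\F$ or $\bar\imath$. If $p>t$, they first
differ in position $t$, where $g$ has a digit and $g'$ has $\F$. Again $g$
ranks higher.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose one bundle contains two goods that agent $i\in\{1,2\}$ ranks above
every good she owns, and let $Q^p$ be the smaller of their values. Her own
goods have distinct exponents below $p$. As $Q\ge2$, their total value is less
than $2Q^{p-1}=\alpha Q^p$. This violates $\alpha$-EF1.

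By Lemma~\ref{lem:listed}, no agent can therefore own two listed goods at the
end of a round. Thus $u$ contains each digit at most once. A good with letter
$\F$ is waiting or is owned by one of the other $n-2$ agents, so there are at
most $K$ such goods. Hence $u\in\mathcal W$, and the next label is valid.

The initial word and the words at the ends of the $T$ rounds have distinct
shapes. There are $\binom{K+\ell+1}{\ell+1}$ shapes with $\ell$ digits and at
most $K$ letters $\F$. Consequently,
\[
 T+1\le(K+1)+\binom{K+2}2+\binom{K+3}3<\binom{K+4}3<\frac{(K+3)^3}6 .
\]
This proves the batched bound. The same count gives
$|\mathcal W|<(K+3)^3/3$. For $\alpha=1$, each agent's positive values lie
within a factor $2^{|\mathcal W|}$. If $(K+3)^3/3\le\log\rho$, the adversary
therefore respects the ratio $\rho$ and defeats the algorithm on a
sufficiently long stream. This proves the bound in terms of $\rho$.

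Now let the algorithm be sequential, and suppose $u$ contains both digits.
Assigning a listed good with letter $\F$ to $i\in\{1,2\}$ would give her two
listed goods. By Lemma~\ref{lem:listed}, agent $\bar\imath$ ranks both above
every good in her own bundle, which this assignment does not change. So no such
assignment is possible, and from then on $u$ changes only by appending $\F$. At
most $K+1$ of the words at the ends of rounds have two digits. Hence
\[
 T+1\le(K+1)+\binom{K+2}2+(K+1)<\frac{(K+4)^2}2,
\]
which proves the sequential bound.
\end{proof}

\section{Discussion}
\label{sec:discussion}

For a fixed number of agents, the optimal buffer size is now known up to a
constant factor under both conventions. The dependence on $n$ remains open. In
particular, the constant in Theorem~\ref{thm:batched}(a) is $n^{O(n^2)}$, and
we do not know whether it can be made polynomial. The optimal exponent of
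$\log\rho$ lies between $1/3$ and $1$. Our lower bounds also apply to mixtures
of goods and chores, but our algorithms do not. Their shields rely on each
agent's core picks becoming more valuable as goods arrive. With chores, new
arrivals can make an agent's picks cheaper, so the same argument does not cover
her earlier envy.

\section*{Declaration of AI use}

The results, proofs, and text of this paper were produced by an AI model,
Claude. The proofs have not been independently verified.

\end{document}
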